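\documentclass{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=3.5cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}{}[theorem]
\newtheorem{question}{Question}

\title{Degree-$k$ vertices in minimally $k$-edge-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mader proved in 1974 that, for $k\notin\{1,3\}$, a positive proportion of the vertices of a minimally $k$-edge-connected simple graph have degree $k$. In this paper, we determine the best possible proportion $c_k$ for all odd $k\geq5$ and all sufficiently large even $k$. For odd $k$, it is $\frac{k(k-1)}{2k^2+k+3}$ or $\frac{k(k-3)}{2k^2-3k-3}$ according as $k\equiv1$ or $3\pmod 4$. For even $k$, the formula depends on the residue of $k$ modulo $12$.
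\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple, while multigraphs may have parallel edges. A $k$-edge-connected graph $G$ is {\it minimally $k$-edge-connected} if deleting any edge destroys $k$-edge-connectivity, that is, if every edge lies in an edge cut of size $k$. Minimally $k$-connected graphs are defined in the same way for vertex connectivity. We write $v_k(G)$ for the number of degree-$k$ vertices of $G$.

For vertex connectivity, the least possible proportion of degree-$k$ vertices was found by Mader~\cite{Mader72}.

\begin{theorem}
For $k\geq2$, a minimally $k$-connected graph $G$ has more than $\frac{k-1}{2k-1}|V(G)|$ vertices of degree $k$, and the constant is best possible.
\end{theorem}

For edge connectivity, Lick~\cite{Lick} and Mader~\cite{Mader71} showed that a vertex of degree $k$ always exists. Define
\[
c_k=\inf\left\{\frac{v_k(G)}{|V(G)|}: G\text{ is a minimally $k$-edge-connected graph}\right\}.
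\]
Mader~\cite{Mader74} proved the following.

\begin{theorem}
The constant $c_k$ is positive if and only if $k\notin\{1,3\}$.
\end{theorem}

Simplicity is essential here, since a path with every edge repeated $k$ times has only two vertices of degree $k$. Estimates for $c_k$ were given by Mader~\cite{Mader79}, by Bollob\'as, Goldsmith, and Woodall~\cite{BGW}, and by Cai~\cite{Cai}. They show that $c_k$ is about $\frac12$ when $k$ is large; see Stein~\cite{Stein} for an overview. To our knowledge, the following question has not been answered for any $k\geq4$.

\begin{question}\label{q:main}
What is the value of $c_k$?
\end{question}

Our first main result answers Question~\ref{q:main} for all odd $k\geq 5$.

\begin{theorem}\label{thm:odd}
If $k$ is odd and $k\geq5$, then
\[
c_k=\frac{k(k-1)}{2k^2+k+3}\ \text{ for }k\equiv1\!\!\pmod4,\qquad
c_k=\frac{k(k-3)}{2k^2-3k-3}\ \text{ for }k\equiv3\!\!\pmod4.
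\]
\end{theorem}

For example, $c_5=\frac{10}{29}$ and $c_7=\frac{14}{37}$. When $4$ divides $k$, let
\[
\tau=\frac{3}{2(k-3)},\qquad \tau=\frac{3(k-4)}{(k-4)^2+72},\qquad\text{or}\qquad \tau=\frac{3}{k+4}
\]
according as $k\equiv0$, $4$, or $8\pmod{12}$. Our second main result treats even $k$.

\begin{theorem}\label{thm:even}
If $k$ is even and sufficiently large, then
\[
c_k=\frac{k^2}{2k^2+2k+4}\ \text{ for }k\equiv2\!\!\pmod4,\qquad
c_k=\frac{k(k-1-2\tau)}{2k^2+2-4\tau(k+1)}\ \text{ for }k\equiv0\!\!\pmod4.
\]
\end{theorem}

Thus $c_k=\frac12-\frac{3}{4k}+O(k^{-2})$ for odd $k$, and $c_k=\frac12-\frac1{2k}+O(k^{-2})$ for even $k$. These theorems leave out finitely many even values of $k$, for which we do not determine $c_k$.

In Section~\ref{sec:pre}, we represent the graph on a tree of minimum cuts whose leaves are the degree-$k$ vertices. Such representations are standard~\cite{DKL,EG}. We then reduce the lower bound to inequalities at the branching nodes of the tree. These are proved in Sections~\ref{sec:odd} and~\ref{sec:even}. The matching constructions are in Section~\ref{sec:ex}.

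\section{Preliminaries}\label{sec:pre}

From now on, $k\geq5$. Let $r=\lfloor k/2\rfloor+1$. Let $\gamma=3$ if $k$ is odd, and let $\gamma=2$ if $k$ is even. Define
\[
\Lambda=\frac{k-1}2-\tau,\qquad \Lambda=\frac{k-1}2,\qquad \Lambda=\frac k2,\qquad\text{or}\qquad \Lambda=\frac{k-3}2
\]
according as $k\equiv0$, $1$, $2$, or $3\pmod4$, and put
\[
\varepsilon=\frac\gamma\Lambda,\qquad \alpha=\frac{\gamma+\varepsilon}{k}.
\]
Then $\alpha\leq\varepsilon$, and both main theorems assert that $c_k=1/(2+\alpha)$. Until Section~\ref{sec:ex}, $G$ is a minimally $k$-edge-connected graph.

\subsection{A tree of minimum cuts}

For $A\subseteq V(G)$, let $d_G(A)$ be the number of edges leaving $A$. Two bipartitions of $V(G)$ {\it cross} if each side of one meets each side of the other. Choose a maximal family $\mathcal F$ of pairwise non-crossing bipartitions $\{A,V(G)-A\}$ with $d_G(A)=k$. As for every such family~\cite{EG}, there are a tree $T$ and a partition $(V_t:t\in V(T))$ of $V(G)$, with empty parts allowed, such that the edges of $T$ induce the members of $\mathcal F$, each exactly once. We call the vertices and edges of $T$ {\it nodes} and {\it arcs}. Each arc corresponds to a cut of $k$ edges. If $t$ has degree at most two, then $V_t\neq\emptyset$.

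\begin{lemma}
Every $V_t$ is stable, and the sets $V_t$ at the leaves of $T$ are exactly the sets $\{v\}$ with $d_G(v)=k$.
\end{lemma}

\begin{proof}
Suppose $u,v\in V_t$ are adjacent, and take $A$ with $u\in A$, $v\notin A$, and $d_G(A)=k$. Let $B_1,B_2,\dots$ be the vertex sets corresponding to the components of $T-t$. If $A$ meets $B_i$, then, by submodularity,
\[
d_G(A\cup B_i)\leq d_G(A)+d_G(B_i)-d_G(A\cap B_i)\leq k.
\]
We may therefore assume that $A$ contains every $B_i$ that it meets. Then $\{A,V(G)-A\}$ crosses no member of $\mathcal F$, so it belongs to $\mathcal F$. This is impossible, as it splits $V_t$.

At a leaf, $V_t$ is a stable set with degree sum $k$, so it is a single vertex of degree $k$. Conversely, if $d_G(v)=k$, then $\{v\}$ is one side of a member of $\mathcal F$. Since nodes of degree at most two have nonempty parts, the corresponding side of $T$ is a single leaf.
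\end{proof}

An edge of $G$ with ends in $V_u$ and $V_w$ {\it passes} the interior nodes of the $(u,w)$-path in $T$. For a node $t$ that is not a leaf, let $d$ be its degree, let $a=|V_t|$, let $p$ be the number of edges that pass $t$, and let
\[
\delta=d-1-a.
\]
The degrees of the vertices in $V_t$ sum to $dk-2p$, and each exceeds $k$. Hence $\delta\geq0$ and
\begin{equation}\label{eq:pass}
2p\leq dk-a(k+1)=(\delta+1)k-a.
\end{equation}

If $d=2$, then $V_t$ is a single vertex, which we call a {\it bead}. A bead meets the same number of edges in the two cuts at its node, and this number is at least $r$. In particular, no node of degree two is adjacent to a leaf. A {\it junction} is a node of degree at least three. A {\it branch} at a junction $t$ is a maximal path of $T$ that starts at $t$ and whose interior nodes have degree two. It is a {\it leaf branch} or an {\it inner branch} according as it ends at a leaf or at a junction. Its {\it cut} at $t$ is the cut of its first arc.

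\begin{lemma}
An inner branch has at most $\gamma-1$ beads. If it has two, then every edge of its cut at either end meets one of them.
\end{lemma}

\begin{proof}
Let $v$ and $w$ be consecutive beads. At least $2r-1$ edges of the cut between them meet $v$ or $w$. Thus $k=2r-1$, the beads are adjacent, and each meets exactly $r$ of these edges. The next cut beyond $w$ therefore consists of $r$ edges at $w$ and $r-1$ edges at $v$. A third bead would meet at least $r\geq3$ of these, contradicting simplicity.
\end{proof}

Let $t$ be a junction with $y$ leaf branches and $m$ inner branches. The {\it spill} of a branch at $t$ is the number of edges of its cut that pass $t$. The spills sum to $2p$. A vertex has at most $a$ neighbors in $V_t$, so the spill is at least
\begin{equation}\label{eq:spill}
k-a\ \text{ for a leaf branch},\qquad r-a\ \text{ with a bead},\qquad k-2a\ \text{ with two beads}.
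\end{equation}
If $\delta=0$ and $y\geq1$, then $k-a\leq p$ and $0\leq 2p\leq k-a$, so $a=k$. Thus
\begin{equation}\label{eq:full}
\delta=0\text{ and }y\geq1\quad\Longrightarrow\quad d=k+1.
\end{equation}

\subsection{Income}

Since $G$ has more than two vertices, $T$ has a junction. If it has only one, then $T$ is a star and $a<d$, so $v_k(G)>|V(G)|/2$. We may therefore assume that $m\geq1$ at every junction. Define
\[
J=J(t)=\alpha y+\varepsilon(m-2).
\]
As $\alpha\leq\varepsilon$, we have
\begin{equation}\label{eq:J}
J\geq\alpha(d-1)-\varepsilon;\quad\text{in particular, $J\geq\gamma$ when $d\geq k+1$.}
\end{equation}
The {\it surplus} of an inner branch with $\sigma$ beads is $\gamma-1-\sigma$. We shall share each surplus between the two ends of its branch. The {\it income} $I=I(t)$ of a junction $t$ is $J+\delta$ plus the shares that $t$ receives.

\begin{lemma}\label{lem:income}
If the average income of a junction is at least $\gamma$, then $v_k(G)>|V(G)|/(2+\alpha)$.
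\end{lemma}

\begin{proof}
Write $v_k=v_k(G)$ and $v_+=|V(G)|-v_k$. Let $N$ be the number of junctions, and let $U$ be the total surplus of the $N-1$ inner branches. The sum of $d-2$ over the non-leaf nodes is $v_k-2$. Summing $a-d+2$ over these nodes gives
\[
v_+-v_k+2=N-\sum_t\delta(t)+(\gamma-1)(N-1)-U,
\]
where $t$ runs over the junctions. Also $\sum_tJ(t)=\alpha v_k-2\varepsilon$. Hence
\[
v_+=(1+\alpha)v_k-(\gamma+1+2\varepsilon)-\Big(\sum_tI(t)-\gamma N\Big)<(1+\alpha)v_k.\qedhere
\]
\end{proof}

When a junction has been chosen as a root, we say that an inner branch at $t$ goes {\it up} if it leads towards the root, and {\it down} otherwise.

\section{The lower bound for odd $k$}\label{sec:odd}

\begin{theorem}
If $k$ is odd and $k\geq7$, then $v_k(G)>|V(G)|/(2+\alpha)$.
\end{theorem}

\begin{proof}
Share every surplus equally. At a junction, let $m_i$ count the inner branches with $i$ beads, and put $q=m_0+m_1/2$. Then $I=J+\delta+q$.

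Let $\mu=\varepsilon/2$ and $W=y+2m$, so that $J=\mu(W-4)+(\alpha-\mu)y$. If $k\equiv3\pmod4$, then $\mu(k-3)=3$ and $\alpha=\mu-\mu/k$; in this case put $\eta=\mu$. If $k\equiv1\pmod4$, then $\mu(k-1)=3$ and $\alpha=\mu+\mu/k$; in this case put $\eta=2\mu$. In both cases, $\eta\leq\min\{\frac34,\varepsilon\}$ and
\begin{equation}\label{eq:JW}
J\geq3-\eta+\mu(W-k-1)\qquad\text{when }d\leq k.
\end{equation}
Moreover, $J\geq3\alpha-\varepsilon\geq0$ when $d\geq4$. Counting the edges at $V_t$ branch by branch, we get
\begin{equation}\label{eq:feed}
a(k+1)\leq a(y+2m_2+m_1)+km_0+\tfrac{k-1}2m_1\leq a(W-2q)+kq.
\end{equation}
Therefore
\begin{equation}\label{eq:Jq}
J\geq3-\eta-\mu q\,\frac{k-2a}{a}\qquad\text{when $d\leq k$ and $a\geq1$.}
\end{equation}

\begin{sublemma}\label{s:delta1}
If $d\geq4$ and $\delta\geq1$, then $I\geq3$. If also $a\geq3$, then $I\geq4-\varepsilon$.
\end{sublemma}

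By~\eqref{eq:J}, we may assume that $d\leq k$. If $a\geq3$, then $\mu(k-2a)/a\leq1$, and~\eqref{eq:Jq} gives $I\geq4-\eta$. Now let $a\leq2$. We may assume that $\delta+q\leq\frac52$, so $a\geq1$ and $q\leq\frac32$. If $a=2$, then
\[
I\geq4-\left(\eta+q\Big(\frac{\mu(k-4)}2-1\Big)\right).
\]
The bracket is linear in $q$. It equals $\eta$ at $q=0$ and $\frac34\pm\frac\mu4$ at $q=\frac32$, so it is at most one. If $a=1$, then $\delta=2$ and $q\leq\frac12$, so $m_0=0$. The first inequality in~\eqref{eq:feed} gives $W-k-1\geq-(k-3)q$, and~\eqref{eq:JW} gives $I\geq5-\eta-2q\geq3$. Thus~\ref{s:delta1} holds.

\begin{sublemma}\label{s:delta0}
If $d\geq4$ and $\delta=0$, then $I\geq3$. If also $q\in\{\frac12,1\}$, then $I\geq\frac72-\varepsilon$.
\end{sublemma}

We may assume that $J<3$. By~\eqref{eq:full} and~\eqref{eq:J}, $y=0$. Then $J=\varepsilon(a-1)$ and $3\leq a\leq\Lambda$, so $k\geq9$. Suppose $a\leq(k-3)/2$. By~\eqref{eq:pass} and~\eqref{eq:spill}, $(k-2a)(a+1-q)\leq k-a$, so
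\[
q\geq a-\frac a{k-2a}\geq\frac{2a}3\geq2.
\]
If $a\geq4$, then $q\geq3$, since $2q$ is an integer. If $a=3$, then $I\geq\frac{12}{k-1}+3-\frac3{k-6}\geq3$.

It remains to consider $k\equiv1\pmod4$ and $a=(k-1)/2$. Here $2p\leq k-a=d$ and $d$ is odd, so some branch has spill zero. By~\eqref{eq:spill}, that branch has no bead. Hence $I\geq(3-\varepsilon)+1\geq3$, and~\ref{s:delta0} holds.

\begin{sublemma}\label{s:three}
If $d=3$, then $I\geq3$, unless $a=2$, $y=0$, and the three branches have exactly one bead in total. In that case, $I=\frac52+\varepsilon$.
\end{sublemma}

As $3k$ is odd, $a\neq0$. Suppose $a=2$. Then $y=0$ by~\eqref{eq:full}, and $2p\leq k-2$. Two beads, on the same branch or on different branches, would give $p\geq k-4$, and hence $k\leq6$. So there is at most one bead, and $I=\varepsilon+q$ is as claimed.

Suppose $a=1$. Consider the set consisting of the vertex in $V_t$, the $y$ leaves, and the beads on the branches at $t$. Let $P$ be its size. At most $mk$ edges leave it, so $P(k+1)-y\leq P(P-1)+mk$, that is,
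\[
(P-m)k\leq P(P-2)+y.
\]
If $y=2$, then $3\leq P\leq5$ and this fails. If $y=1$, then it fails for $3\leq P\leq6$, so there is no bead and $I=\alpha+3$. If $y=0$, then $I=\varepsilon+(9-P)/2$, which suffices when $P\leq3$. For $4\leq P\leq7$, the inequality forces $k=7$, so $\varepsilon=\frac32$. Moreover $P\neq7$, since otherwise the vertex in $V_t$ has at most six neighbors. Thus~\ref{s:three} holds.\\

If $k\leq15$, then $\varepsilon\geq\frac12$ and Lemma~\ref{lem:income} applies. Assume that $k\geq17$. Call an inner branch {\it thin} if it has fewer than two beads.

\begin{sublemma}\label{s:thin}
A junction with exactly one thin branch has $I\geq\frac72-\varepsilon$.
\end{sublemma}

Here $q\in\{\frac12,1\}$. For each of the other $d-1$ branches, there are at most two vertices on that branch that together meet all edges of its cut. Hence
\[
p\geq(d-1)(k-2a)-4\binom{d-1}2.
\]
With $2p\leq(d-a)k$, this gives $(d+a-2)k\leq4(d-1)(d+a-2)$, so $d\geq6$. If $\delta\geq3$, then $I\geq\frac72$. Otherwise $a\geq3$, and~\ref{s:thin} follows from~\ref{s:delta1} and~\ref{s:delta0}.\\

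Choose a root. Along each thin branch, move $\frac12-\varepsilon$ from the income of its lower end to that of its upper end. A junction has a net loss only if it has exactly one thin branch, and then it retains at least $3$ by~\ref{s:thin}. An exceptional junction in~\ref{s:three} has three thin branches, at most one of which goes up, so it gains at least $\frac12-\varepsilon$. Now every junction has at least $3$, and Lemma~\ref{lem:income} completes the proof.
\end{proof}

\begin{theorem}
If $k=5$, then $v_5(G)>\frac{10}{29}|V(G)|$.
\end{theorem}

\begin{proof}
Here $\varepsilon=\frac32$ and $\alpha=\frac9{10}$. Call a junction {\it special} if $d=3$, $a=2$, and two of its branches have two beads each. At such a junction $p\leq1$, so the third branch has spill zero. This branch is inner and has no bead, and the five edges of its cut all meet the two vertices of $V_t$. By simplicity, its other end is not special. Give $\frac32$ of its surplus to the special end, whose income is then $3$, and give $\frac12$ to the other end. Share all other surpluses equally.

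Let $t$ be a junction that is not special, and let $q$ be the sum of its shares. If $t$ receives less than one from an inner branch, then some vertex on the far side of its cut meets at least three edges of that cut. If $t$ receives nothing from it, then the branch has two beads. By~\eqref{eq:J} and~\eqref{eq:full}, we may assume that $d\leq5$, that $m\leq3$, and that $\delta\geq1$ whenever $y\geq1$. Also, $a\neq0$ when $d=3$.

Suppose $m=3$. If $y\geq1$, then $I\geq\frac32+\frac9{10}+1$. Let $y=0$. If $a=1$, then the vertex in $V_t$ has odd degree, hence degree at least seven. So some branch has fewer than two beads, and $I\geq\frac32+1+\frac12$. If $a=2$, then $p\leq1$, so some branch has spill zero and gives at least one. As $t$ is not special, $q\geq\frac32$ and $I\geq3$.

Suppose $m=2$. We are done if $y\geq3$, or if $y=2$ and $\delta\geq2$. If $y=2$ and $\delta=1$, then $a=2$ and $p\leq4$. But the two leaves meet at least five edges that pass $t$, a contradiction. If $y=1$, then $a=1$ and $p\leq4$, so all edges that pass $t$ meet the leaf. A vertex meeting three edges of the cut of an inner branch from the far side would then be joined twice to the leaf. Thus $q\geq2$ and $I\geq3$.

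Suppose $m=1$. If $y\geq4$, then $I\geq\frac{18}5-\frac32+1>3$. Otherwise $y\in\{2,3\}$ and $a\leq y-1$. The set consisting of $V_t$ and the $y$ leaves has size $P=a+y$, and at least $P(6-P)+a>5$ edges leave it, a contradiction.

Every income is therefore at least $3$, and Lemma~\ref{lem:income} applies.
\end{proof}

\section{The lower bound for even $k$}\label{sec:even}

In this section, $k=2h$ is large and all implied constants are absolute. An inner branch is {\it bare} if it has no bead. Bare branches have surplus one, and the other inner branches have surplus zero.

A junction with $d=3$ and $y=0$ is a {\it triple} if $V_t$ and the beads on its branches are three vertices in total. We call these the vertices of the triple. A triple with $a=2$ is a {\it fork}; it has one bead and two bare branches. For a bare branch of a fork, let $x$ be the number of edges of its cut that meet the bead.

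\begin{lemma}\label{lem:triple}
Every edge in the cut of a bare branch of a triple meets a vertex of the triple. The two values of $x$ at a fork sum to $h-1$.
\end{lemma}

\begin{proof}
Beads have even degree, and so does the vertex of $V_t$ when $a=1$. Thus the three vertices have degree sum at least $3k+4$ and span at most two edges when $a=2$. They have degree sum at least $3k+6$ and span at most three edges when $a\leq1$. In both cases at least $3k$ edges leave them. These edges lie in the three cuts at the far ends of the branches, so they exhaust those cuts, and equality holds throughout. In particular, the bead of a fork has degree $k+2$ and is adjacent to both vertices of $V_t$, so it meets exactly $h-1$ edges that pass $t$.
\end{proof}

As $k>9$, no bare branch joins two triples. A bare branch is {\it tied} if one end is a triple, and {\it plain} otherwise. At the end that is not a triple, a tied branch has spill
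\begin{equation}\label{eq:tied}
\text{at least }k-3a,\quad\text{and at least $k-2a-\min\{x,a\}$ if it leads to a fork.}
\end{equation}

Put $\theta=1$ if $k\equiv2\pmod4$. If $k\equiv0\pmod4$, put
\[
\theta=\tfrac12+\tau,\qquad a_0=\lfloor k/3\rfloor,\qquad f_0=\lfloor(k+1)/3\rfloor,
\]
and let $s=\infty$, $(k-4)/12$, or $1$ according as $k\equiv0$, $4$, or $8\pmod{12}$. With $1/\infty=0$, substitution shows that, for $k\equiv0\pmod4$,
\begin{equation}\label{eq:Lambda}
\Lambda=h-\theta=a_0-1+\theta f_0-2\tau+\frac{2\tau}s=h-\frac{h-a_0+1/s}{f_0-1+2/s}.
\end{equation}
Note also that $\tau\leq4/k$ and $4/k\leq\varepsilon=O(1/k)$.

\begin{theorem}
If $k$ is even and sufficiently large, then $v_k(G)>|V(G)|/(2+\alpha)$.
\end{theorem}

\begin{proof}
Choose a root. From a plain branch, the lower end receives $\varepsilon$ and the upper end receives $1-\varepsilon$. From a tied branch, the end that is not a triple receives $\theta\varepsilon$ if it is the upper end, and $(1-\theta)\varepsilon$ if it is the lower end. The triple receives the rest. A triple has $J=\varepsilon$, has $\delta=2-a$, and has $a$ bare branches, at most one of which goes up. This gives the following.

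\begin{sublemma}\label{s:triple}
Every triple has $I\geq2$, and $I\geq2+(2\theta-1)\varepsilon$ if none of its bare branches goes up.
\end{sublemma}

Now let $t$ be a junction that is not a triple. Suppose it has $j$ branches with a bead, $w$ tied branches, and $g$ plain branches.

\begin{sublemma}\label{s:large}
If $\delta+g\leq2$, then $a\geq0.3k$.
\end{sublemma}

Suppose $a<0.3k$. Every branch that is not plain has spill at least $0.1k$, while $2p\leq3k$. Hence $d\leq32$. Consider the leaves, the beads, and the vertices of the triples that belong to these branches. There are $O(1)$ such vertices, and they meet at least $h(j+2y+2w)$ edges of the cuts at $t$, counted with multiplicity. All but $O(1)$ of these edges pass $t$ and are counted once. As $p\leq(\delta+1)h$, we deduce that $j+2y+2w\leq\delta+1$. Since $j+y+w+g=a+\delta+1$, it follows that $a+y+w\leq g$. Then
\[
3\leq d=a+\delta+1\leq g+\delta+1\leq3.
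\]
So $d=3$, $y=w=0$, and $a+j=g+j=3$. Thus $t$ is a triple, a contradiction. This proves~\ref{s:large}.\\

Call $t$ {\it critical} if $\delta=y=0$, no plain branch goes down from $t$, and $0.3k\leq a\leq h$.

\begin{sublemma}\label{s:noncrit}
If $t$ is not critical, then its income is at least $2$ even without its shares from tied branches.
\end{sublemma}

Let $g_\uparrow$ and $g_\downarrow$ count the plain branches going up and down. The quantity in question is $I'=J+\delta+\varepsilon g_\uparrow+(1-\varepsilon)g_\downarrow$. If $\delta+g\geq3$, then $J\geq\varepsilon(g-2)$ gives $I'\geq\delta+g_\downarrow+2\varepsilon(g_\uparrow-1)\geq2$.

Otherwise $a\geq0.3k$, and we claim that $J\geq1.1$. If $y\leq10$, then $J\geq\varepsilon(0.3k-11)$. If $y\geq11$, then $11(k-a)\leq3k$, so $a\geq8k/11$, and~\eqref{eq:J} applies as $\alpha\geq2/k$. The claim settles the case $\delta+g_\downarrow\geq1$. Finally, let $\delta=g_\downarrow=0$. If $y\geq1$, then $J\geq2$ by~\eqref{eq:full} and~\eqref{eq:J}. If $y=0$, then $a\geq h+1$ and $J\geq\varepsilon h\geq2$. Thus~\ref{s:noncrit} holds.\\

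Let $t$ be critical, with $f=a+1-j$ bare branches, and let $\varepsilon S$ be the sum of its shares. Then
\begin{equation}\label{eq:S}
I=\varepsilon(a-1+S)\qquad\text{and}\qquad S\geq\theta f-(2\theta-1).
\end{equation}
So $I\geq2$ if and only if $a-1+S\geq\Lambda$. Put $b=h-a$. Call $t$ {\it narrow} if $3a<k+15$, and {\it wide} otherwise.

\begin{sublemma}\label{s:f}
If $b=0$, then $f\geq1$, and $f\geq2$ when $h$ is odd. If $t$ is wide and $b\geq1$, then $f-1\geq2b+4$. If $t$ is narrow, then $j\leq10$.
\end{sublemma}

By~\eqref{eq:pass} and~\eqref{eq:spill}, $j(b+1)\leq2p\leq h+b$. This gives the first assertion. It also gives $j\leq(h+1)/2$ when $b\geq1$, and $j\leq10$ when $b>h/10$. The other assertions follow, since $f-1-2b=h-3b-j=3a-k-j$.\\

Suppose $k\equiv2\pmod4$. Then $S\geq f-1$ and $\Lambda=h$. By~\ref{s:f}, every critical junction has $f\geq b+2$, and hence $I\geq2$. Lemma~\ref{lem:income} now applies. For the rest of the proof, assume that $k\equiv0\pmod4$.

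\begin{sublemma}\label{s:wide}
A wide junction retains at least $2$ after paying $2\tau\varepsilon$ for each tied branch that goes down from it.
\end{sublemma}

After the payments, $S\geq(1-\theta)f$. So $a-1+S-\Lambda\geq(1-\theta)(f-1)-b$. This is nonnegative by~\ref{s:f}, since $\tau(f-1)\leq\tau h\leq2$.\\

Call a narrow junction {\it optimal} if $(a,f)=(a_0,f_0)$ and it has no plain branch.

\begin{sublemma}\label{s:narrow}
A narrow junction has $a=k/3+O(1)$. If it is not optimal, then $I\geq2+\varepsilon/3$.
\end{sublemma}

Let $i=k-3a$. At least $a-10$ branches are tied, so~\eqref{eq:tied} gives $i(a-10)\leq k-a$. As $a\geq0.3k$, we have $i\leq2$. Hence $a=k/3+O(1)$ and $b=k/6+O(1)$. Each bead meets at least $b+1$ edges that pass $t$, so
\[
2\left(j(b+1)-\binom j2\right)\leq2p\leq k-a.
\]
Therefore $j\leq2$, and $j=2$ forces $i\leq-2$. If $i=2$ and $j\geq1$, then the spills sum to at least $5k/6-O(1)>k-a$, which is impossible.

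Now $i\equiv k\pmod3$. For $k\equiv0$, $4$, and $8\pmod{12}$, the sum $i+j$ is therefore uniquely maximized at $(i,j)=(0,1)$, $(1,1)$, and $(2,0)$, respectively. In each case this means that $(a,f)=(a_0,f_0)$. Since $a+f/2=(k+1-i-j)/2$, every other pair $(a,f)$ satisfies
\[
a+\theta f\geq a_0+\theta f_0+\tfrac12-O(1/k).
\]
If $(a,f)=(a_0,f_0)$ and there is a plain branch, then $S=\theta(f_0-1)+1$. In both cases,~\ref{s:narrow} follows from~\eqref{eq:Lambda} and~\eqref{eq:S}.\\

By~\eqref{eq:Lambda} and~\eqref{eq:S}, an optimal junction has $I\geq2-2\tau\varepsilon/s$, and it has a further $2\tau\varepsilon$ if none of its bare branches goes up. This completes the proof when $s=\infty$. Assume that $k\equiv4$ or $8\pmod{12}$.

Put $L=2a_0-h+1$. Let $B=L-2$ if $k\equiv4\pmod{12}$, and let $B=0$ otherwise. Then $s=\lfloor L/(L-B)\rfloor$. For a bare branch of a fork, define $\ell=\max\{0,a_0-x\}$, and set $\ell=0$ for all other branches. By Lemma~\ref{lem:triple}, the two values of $\ell$ on the bare branches of a fork sum to at least $L$.

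\begin{sublemma}\label{s:budget}
The values of $\ell$ at an optimal junction sum to at most $B$. At any narrow junction, they sum to $O(k)$.
\end{sublemma}

We use~\eqref{eq:tied}. If $k\equiv8\pmod{12}$, then an optimal junction has $2(a_0+1)+\sum\ell\leq k-a_0=2a_0+2$. If $k\equiv4\pmod{12}$, then $k-a_0=2a_0+1$ is odd, so
\[
(h+1-a_0)+a_0+\sum\ell\leq2p\leq2a_0.
\]
At any narrow junction, every branch has spill at least $\ell-O(1)$. Thus~\ref{s:budget} holds.\\

Join two optimal junctions if they are the ends of the two bare branches of a fork, and let $K$ be a component of the resulting forest. It involves $|K|-1$ forks, so $(|K|-1)L\leq|K|B$ by~\ref{s:budget}. Hence $|K|\leq s$. It suffices to find an additional $2\tau\varepsilon|K|/s\leq2\tau\varepsilon$ for each such $K$.

Consider the highest node among the members of $K$ and the forks joining them. If it is a fork, then~\ref{s:triple} provides this amount. If it is a member of $K$ with no bare branch going up, then that member provides it. Otherwise, a tied branch goes up from this member to a triple. If no bare branch goes up from that triple, we again use~\ref{s:triple}. In the remaining case, the triple is a fork whose other bare branch goes up to a junction $t'$. This junction is neither a triple nor optimal, and we let it pay $2\tau\varepsilon|K|/s$. The value of $\ell$ on the branch to $t'$ satisfies
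\begin{equation}\label{eq:top}
\ell\geq|K|L-|K|B,
\end{equation}
because the $|K|$ forks now considered contribute at least $|K|L$ in total, and all of their other bare branches end in $K$.

A junction pays at most once for each tied branch going down from it. If it is not critical, then it can afford this by~\ref{s:noncrit}, since $2\tau\leq\theta$. If it is wide, then it can afford this by~\ref{s:wide}. Suppose it is narrow. We have $s(L-B)\geq L/2\geq k/20$. So, by~\eqref{eq:top} and~\ref{s:budget}, the sum of $|K|/s$ over the components that it pays is $O(1)$. Its total payment is $O(\tau\varepsilon)$, which it can afford by~\ref{s:narrow}. The average income is therefore at least $2$, and Lemma~\ref{lem:income} completes the proof.
\end{proof}

\section{Extremal examples}\label{sec:ex}

In this section, we show that $c_k\leq1/(2+\alpha)$ for the values of $k$ in Theorems~\ref{thm:odd} and~\ref{thm:even}. To {\it splice} two disjoint multigraphs at degree-$k$ vertices $z_1$ and $z_2$, delete these vertices and join the resulting half-edges in pairs, one from each side. The next lemma is well known.

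\begin{lemma}\label{lem:splice}
Splicing two $k$-edge-connected multigraphs $H_1$ and $H_2$ gives a $k$-edge-connected multigraph.
\end{lemma}

\begin{proof}
A cut that splits at most one of $H_1-z_1$ and $H_2-z_2$ corresponds to a cut of $H_1$ or $H_2$. A cut that splits $H_i-z_i$ contains at least $k/2$ of its edges, as we see by placing $z_i$ on each side in turn.
\end{proof}

\begin{lemma}\label{lem:center}
Let $H$ be a multigraph whose vertex set is partitioned into a stable set $A$ of $a$ vertices of degree exceeding $k$ and a set $Z$ of vertices of degree $k$. Suppose each $z\in Z$ sends $e_z$ edges to $A$, distributed as evenly as possible, and that $e_z+e_{z'}\geq k$ for distinct $z$ and $z'$. Assume that either $a\geq3$ and every $e_z\geq a$, or $a=2$ and $|Z|=3$. Then $H$ is $k$-edge-connected.
\end{lemma}

\begin{proof}
A cut that does not split $A$ clearly has at least $k$ edges. In a cut that splits $A$, each $z$ contributes at least the smaller of its numbers of edges to the two parts of $A$. If $a=2$, the total is at least $\sum\lfloor e_z/2\rfloor\geq(2k-1)/2$. Let $a\geq3$. If one part is a single vertex, then the total is at least the degree of that vertex. Otherwise, it is at least $\sum2\lfloor e_z/a\rfloor\geq\sum e_z/a>k$.
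\end{proof}

\subsection{The pieces}

We splice pieces together in a tree-like pattern at designated degree-$k$ vertices, called {\it ports}. A {\it block} is a copy of $K_{k,k+1}$ with one port. There are three kinds of {\it connector}, where $h=k/2$ for even $k$.

\begin{enumerate}[(i)]
\item For odd $k$, a {\it two-port connector} has adjacent vertices $v,w$ and ports $z,z'$. The edges $vz$ and $wz'$ have multiplicity $r$, and $vz'$ and $wz$ have multiplicity $r-1$.
\item For even $k$, a {\it two-port connector} has one vertex, its {\it bead}, joined by $h+1$ edges to each of two ports. The ports are joined by $h-1$ {\it through edges}.
\item For even $k$, a {\it fork connector} has a path $w_1vw_2$ and ports $z_0,z,z'$. The vertex $v$ is joined to these ports by $h+1$, $x$, and $x'$ edges, where $x+x'=h-1$. The remaining edges at each port are divided as evenly as possible between $w_1$ and $w_2$, so that both have degree $k+1$. We call $z$ and $z'$ {\it fork ports} with {\it parameters} $x$ and $x'$.
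\end{enumerate}
The first two are $k$-edge-connected by inspection. The third is obtained by splicing (ii) with a multigraph as in Lemma~\ref{lem:center} with $a=2$. In each connector, the vertices other than ports have degree exceeding $k$. Every edge meets a port, or lies in the $k$-edge cut determined by $\{v,z\}$ in (i) or by $\{v,z_0\}$ in (iii).

A {\it center of degree $D$} is attached at one port of each of $D$ connectors. It has $a=D-1$ new vertices. Delete the $D$ ports, and pair up some of the resulting half-edges subject to the following conditions.
\begin{enumerate}[(a)]
\item There are at most $(k-a)/2$ pairs, and no through edge is used.
\item Each pair joins two different connectors, and no two pairs join the same two vertices.
\item Each connector vertex has at most $a$ of these half-edges left.
\end{enumerate}
List the remaining half-edges port by port, keeping together those at the same vertex and keeping together the through edges. Attach them to the $a$ new vertices in cyclic order. There are at least $Dk-(k-a)=a(k+1)$ of them, so every new vertex has degree exceeding $k$. At least $(k+a)/2$ come from each port. Hence, for $3\leq a\leq k$, this operation splices the connectors with a multigraph as in Lemma~\ref{lem:center}.

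Suppose connectors and centers are attached in a tree-like pattern, and a block is spliced at every remaining port. By Lemma~\ref{lem:splice}, the result $G$ is $k$-edge-connected. Every edge lies in a cut of size $k$, since each piece has this property and splicing preserves it. By (b) and (c), $G$ is simple provided that each bundle of through edges has distinct ends on at least one side. This holds if that side is a block or a center with $a\geq h-1$, as will always be the case below.

Let there be $\beta$ blocks, $\kappa$ centers, $n_2$ two-port connectors, and $n_3$ fork connectors. The pattern is a tree, so $\beta+\kappa=1+n_2+2n_3$ and $\beta+\sum D=2n_2+3n_3$. It follows that
\begin{equation}\label{eq:count}
\beta=2+n_3+\sum(D-2),\qquad v_k(G)=k\beta,\qquad |V(G)|=2k\beta+\gamma(\beta+\kappa)-\gamma-1.
\end{equation}
Thus $v_k(G)/|V(G)|$ tends to $1/(2+\alpha)$ whenever $\kappa\to\infty$ and $\beta/\kappa\to\Lambda$.

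\subsection{Examples when $4$ does not divide $k$}

Take $\kappa$ centers of degree $D=\Lambda+2$, use only two-port connectors, and join the centers in a path. Then $\beta=\Lambda\kappa+2$, as required. If $k\equiv1$ or $2\pmod4$, then $a=r$ and no pairs are needed. If $k\equiv3\pmod4$, then $a=r-1$, and each connector has one vertex with one half-edge too many. Here $D=k-a$ is even, so we pair these half-edges by a perfect matching.

\subsection{Examples when $4$ divides $k$}

We use two kinds of center. A {\it large center} has $a=h$. It is attached to $h$ two-port connectors and to one fork port with any parameter. Only the $h$ beads have a half-edge too many, and we pair these by a perfect matching.

A {\it small center} has $a=a_0$. It is attached to $f_0$ fork ports and to $a_0+1-f_0$ two-port connectors, which lead to blocks. A fork port is {\it ordinary} if its parameter is $a$. The {\it excess} of a vertex is its number of half-edges beyond $a$.

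If $k\equiv8\pmod{12}$, then all $a+1$ ports are ordinary, and $w_1$ and $w_2$ have excess one at each. Order the ports cyclically, and pair $w_1$ of each port with $w_2$ of the next. This uses $a+1=(k-a)/2$ pairs.

If $k\equiv4\pmod{12}$, put $B=2a-h-1=(a-3)/2$. Two fork ports have parameters $a-\ell$ and $a-B+\ell$, where $0\leq\ell\leq B$. The other $a-2=2B+1$ are ordinary and have excess one each. The bead has excess $B+3$, and the first two ports have excess $\ell+1$ and $B-\ell+1$. Pair the bead with one excess half-edge from each of these two ports. Pair the remaining $2B+1$ excess half-edges of the bead and these two ports with those of the ordinary ports. This uses $a\leq(k-a)/2$ pairs.

If $k\equiv0\pmod{12}$, then one fork port has parameter $h-1-a$. The other $a-1$ are ordinary and have no excess. The bead has excess $a/2+1$. At the first port, $w_1$ and $w_2$ both have positive excess, with total $a/2+1$. Pair the bead with each of these two vertices, and pair the remaining $a-2$ excess half-edges with half-edges from distinct ordinary ports. This uses $a=(k-a)/2$ pairs.

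A {\it unit} is formed from a path of $s$ small centers, with consecutive ones joined by fork connectors. When $k\equiv0\pmod{12}$, we let $s$ be an arbitrary positive integer here. The parameters can be matched as follows.
\begin{enumerate}[(i)]
\item If $k\equiv8\pmod{12}$, then $s=1$ and there is nothing to match.
\item If $k\equiv4\pmod{12}$, then $s=(B+1)/2$, and the $i$th center uses $\ell=2(i-1)$. Its second exceptional parameter and the first of the next center sum to $2a-B-2=h-1$.
\item If $k\equiv0\pmod{12}$, match the exceptional port of each center with an ordinary port of the next.
\end{enumerate}
Each of the remaining $e=sf_0-2(s-1)$ fork ports of the small centers belongs to a fork connector of its own, whose other fork port is attached to a new large center. Finally, join many units in a path by two-port connectors between large centers, and put blocks at all remaining ports.

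A unit has $s+e$ centers and $e+s-1$ fork connectors. By~\eqref{eq:count}, it contributes
\[
(e+s-1)+s(a_0-1)+e(h-1)=sa_0+eh-1
\]
to $\beta$. As the number of units grows,
\[
\frac\beta\kappa\longrightarrow\frac{sa_0+eh-1}{s+e}=h-\frac{h-a_0+1/s}{f_0-1+2/s}.
\]
By~\eqref{eq:Lambda}, this equals $\Lambda$ when $k\equiv4$ or $8\pmod{12}$, and it tends to $\Lambda$ as $s\to\infty$ when $k\equiv0\pmod{12}$.

We conclude that $c_k\leq1/(2+\alpha)$ in every case. Together with Sections~\ref{sec:odd} and~\ref{sec:even}, this proves Theorems~\ref{thm:odd} and~\ref{thm:even}.\qed

\begin{thebibliography}{99}

\bibitem{BGW} B. Bollob\'as, D. L. Goldsmith, and D. R. Woodall, Indestructive deletions of edges from graphs, {\it J. Combin. Theory Ser. B} 30 (1981), 263--275.

\bibitem{Cai} M.-C. Cai, The number of vertices of degree $k$ in a minimally $k$-edge-connected graph, {\it J. Combin. Theory Ser. B} 58 (1993), 225--239.

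\bibitem{DKL} E. A. Dinits, A. V. Karzanov, and M. V. Lomonosov, On the structure of a family of minimal weighted cuts in a graph (in Russian), in {\it Studies in Discrete Optimization}, Nauka, Moscow, 1976, 290--306.

\bibitem{EG} J. Edmonds and R. Giles, A min-max relation for submodular functions on graphs, {\it Ann. Discrete Math.} 1 (1977), 185--204.

\bibitem{Lick} D. R. Lick, Minimally $n$-line connected graphs, {\it J. Reine Angew. Math.} 252 (1972), 178--182.

\bibitem{Mader71} W. Mader, Minimale $n$-fach kantenzusammenh\"angende Graphen, {\it Math. Ann.} 191 (1971), 21--28.

\bibitem{Mader72} W. Mader, Ecken vom Grad $n$ in minimalen $n$-fach zusammenh\"angenden Graphen, {\it Arch. Math.} 23 (1972), 219--224.

\bibitem{Mader74} W. Mader, Kantendisjunkte Wege in Graphen, {\it Monatsh. Math.} 78 (1974), 395--404.

\bibitem{Mader79} W. Mader, Connectivity and edge-connectivity in finite graphs, in {\it Surveys in Combinatorics}, London Math. Soc. Lecture Note Ser. 38, Cambridge University Press, 1979, 66--95.

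\bibitem{Stein} M. Stein, Ends and vertices of small degree in infinite minimally $k$-(edge)-connected graphs, arXiv:1102.0693.

\end{thebibliography}

\end{document}
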